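\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\cyc}{\operatorname{cyc}}
\newcommand{\stir}[2]{\genfrac{\{}{\}}{0pt}{}{#1}{#2}}

\begin{document}

\title{Enumeration of set partitions by genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The genus of a set partition measures how far it is from being noncrossing. General formulas for the number ${\bf s}_g(n,k)$ of genus $g$ partitions of $n$ points into $k$ blocks have been known only for $g\le 2$. We determine these numbers in every genus by an identity of Harer--Zagier type. It follows that their generating function for $g\ge1$ is
$x^{2g+2}y^2R_g(x,y)\bigl((1+x-xy)^2-4x\bigr)^{\frac12-3g}$,
where $R_g$ is an explicit integral polynomial of degree $4g-4$ in $x$, and $R_g(x,1)$ has degree $3g-3$. This proves conjectures of Coquereaux and Zuber. We also show that $\sum_g{\bf s}_g(n,k)u^g$ has only real zeros, and that the genus of a random partition with $k\ge2$ blocks is asymptotically normal whenever $n-k\to\infty$.
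\end{abstract}

\section{Introduction}

A set partition of $[n]=\{1,\dots,n\}$ is a collection of disjoint nonempty sets, called blocks, whose union is $[n]$. If the points are placed in order on a line and those of each block are joined to a common vertex above it, the resulting picture thickens to an oriented surface. The genus of this surface is the genus of the partition. Genus zero gives the noncrossing partitions, which govern moments and cumulants in free probability. Blocks of size two give the linear chord diagrams, whose genus appears in the study of moduli spaces, random matrices and RNA.

Let ${\bf s}_g(n,k)$ count the partitions of $[n]$ with $k$ blocks and genus $g$, and put ${\bf b}_g(n)=\sum_k{\bf s}_g(n,k)$. These numbers refine the Stirling and Bell numbers. The problem solved here is to compute them, together with
$$
{\bf S}_g(x,y)=\sum_{n,k\ge1}{\bf s}_g(n,k)x^ny^k,\qquad {\bf B}_g(x)={\bf S}_g(x,1).
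$$

Kreweras \cite{Kreweras} showed in 1972 that ${\bf s}_0(n,k)$ is a Narayana number. The formula
\begin{equation}\label{E:yip}
{\bf s}_1(n,k)=\frac16\binom n2\binom{n-2}{k}\binom{n-2}{k-2}
\end{equation}
was conjectured by Yip \cite{Yip} and proved by Cori and Hetyei \cite{CH1}. The latter authors then reduced the partitions of any fixed genus to finitely many primitive ones \cite{CH2}. This showed that ${\bf S}_g$ is algebraic, and a computer search for the primitive partitions gave ${\bf S}_2$. Zuber \cite{Zuber} refined the cases $g\le2$ by block sizes, and Hock \cite{Hock} treated the companion problem for permutations in all genera. Coquereaux and Zuber \cite{CZ} collected the known special cases and, from extensive data, conjectured the form of ${\bf S}_g$ and ${\bf B}_g$ for all $g$ as well as explicit expressions for $g=3$. The enumeration of partitions by genus is still described as open in \cite{KK}.

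We follow the plan which Andersen, Penner, Reidys and Waterman \cite{APRW} carried out for linear chord diagrams. They weight each boundary component by $N$ and expand this weight in characters of the symmetric group, where only Schur polynomials of hook shape survive. The outcome is the formula of Harer and Zagier \cite{HZ}, whose right-hand side is $\bigl(\frac{1+\omega}{1-\omega}\bigr)^N$. From it they extract a recursion and then the series of each fixed genus.

Set partitions do not form a union of conjugacy classes, so the character expansion does not apply to them directly. We overcome this by passing to a symmetric group which permutes the labels of the blocks rather than the points. The result, Theorem \ref{T:HZ}, is
\begin{equation}\label{E:main}
1+\sum_{n,k\ge1}\sum_{g\ge0}\frac{k!}{n!}\,{\bf s}_g(n,k)\,N^{n+1-k-2g}z^{k-1}t^n
=\left(\frac{e^t-z(e^t-1)}{1-z(e^t-1)}\right)^{N}.
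\end{equation}
The right-hand side is the Harer--Zagier series at $\omega=1/(\coth\frac t2-2z)$. One consequence is the recursion
$$
\binom{k+1}2\,{\bf s}_g(n,k+1)=\sum_{j=1}^{g+1}\binom n{2j}\,{\bf s}_{g+1-j}(n+1-2j,k).
$$
Another, Theorem \ref{T:GF}, is that for all $g\ge1$
$$
{\bf S}_g(x,y)=\frac{x^{2g+2}y^2R_g(x,y)}{\bigl((1+x-xy)^2-4x\bigr)^{3g-\frac12}},\qquad
{\bf B}_g(x)=\frac{x^{2g+2}P_g(x)}{(1-4x)^{3g-\frac12}},
$$
with integral polynomials $R_g$ and $P_g$ of respective degrees $4g-4$ and $3g-3$ in $x$. These are the forms conjectured in \cite{CZ}. The proof gives a finite formula for the numerators, from which one finds
\begin{align*}
P_1(x)&=1,\\
P_2(x)&=1+6x-19x^2+21x^3,\\
P_3(x)&=1+60x-66x^2-130x^3+1065x^4-2262x^5+1738x^6,\\
P_4(x)&=1+306x+4035x^2-16669x^3+63735x^4-136164x^5\\
&\qquad+103635x^6+189915x^7-495066x^8+334477x^9.
\end{align*}
The first two are those of Cori and Hetyei, and the third confirms the prediction of \cite{CZ}.

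Equation (\ref{E:main}) also reaches the range where the genus grows with $n$. We prove in Theorem \ref{T:zeros} that $\sum_g{\bf s}_g(n,k)u^g$ has only real zeros, so that its coefficients are log-concave. Theorem \ref{T:normal} gives central and local limit laws for the genus whenever $k\ge2$ and $n-k\to\infty$.

We keep track of the number of blocks and of the presence of singletons. The finer enumeration in which all block sizes are prescribed is not settled here. It would also be interesting to have a bijective proof of the recursion above.

\section{Background and Notation}

\subsection{Set partitions and fatgraphs}

Let $\pi$ be a partition of $[n]$ with $k$ blocks. Write $\zeta=(1,2,\dots,n)$, and let $\tau$ be the permutation whose cycles are the blocks of $\pi$, each listed in increasing order. Contracting the line in the picture of $\pi$ to a point yields a fatgraph, that is, a graph with a cyclic order of the half-edges at each vertex. It has $k+1$ vertices and $n$ edges. The number $r(\pi)$ of its boundary components and its genus $g$ are given by
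\begin{equation}\label{E:euler}
r(\pi)=\cyc(\zeta^{-1}\tau)=n+1-k-2g,
\end{equation}
where $\cyc$ denotes the number of cycles. This is the definition of genus used in \cite{CH1,CH2,CZ}. A singleton block is a pendant edge, so inserting one does not change the genus.

\subsection{Permutations and characters}

Products of permutations act from right to left. For a Young diagram $\lambda$ with $L$ boxes, let $\chi^\lambda$ be the irreducible character of $S_L$, let $d_\lambda$ be its degree, and let $s_\lambda$ be the Schur polynomial in $x_1,\dots,x_N$. The latter vanishes if $\lambda$ has more than $N$ rows, and otherwise
\begin{equation}\label{E:alt}
Vs_\lambda=\det\bigl(x_j^{\lambda_i+N-i}\bigr),\qquad V=\prod_{i<j}(x_i-x_j).
\end{equation}
Let $\varphi_L$ be the linear form on the group algebra of $S_L$ with $\varphi_L(\sigma)=N^{\cyc(\sigma)}$. With $p_1=x_1+\dots+x_N$, the Frobenius formula \cite[I.7]{Macdonald} gives
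\begin{equation}\label{E:frob}
\varphi_L=\sum_{|\lambda|=L}s_\lambda(1,\dots,1)\,\chi^\lambda,\qquad
e^{yp_1}=\sum_\lambda\frac{d_\lambda y^{|\lambda|}}{|\lambda|!}\,s_\lambda .
\end{equation}

The box in row $i$ and column $j$ has content $c(\square)=j-i$. The Jucys--Murphy elements $X_j=\sum_{i<j}(i,j)$ commute. By a theorem of Jucys \cite{Jucys}, a symmetric polynomial in $X_1,\dots,X_L$ acts on the representation $\lambda$ as the scalar obtained by evaluating it at the contents of $\lambda$.

\subsection{Generating functions}

We write $[z^i]$ for coefficient extraction, $(L)_k=L(L-1)\cdots(L-k+1)$, and $\stir nk$ for the number of partitions of $[n]$ into $k$ blocks. For integers $u,v$, we set $\binom uv=0$ unless $0\le v\le u$. All series are formal. Define
$$
T_{n,k}(N)=\sum_{g\ge0}{\bf s}_g(n,k)N^{n+1-k-2g}=\sum_\pi N^{r(\pi)},
$$
where $\pi$ runs over the partitions of $[n]$ with $k$ blocks. Let $\Phi$ be the right-hand side of (\ref{E:main}). Then
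\begin{equation}\label{E:omega}
\Phi=\left(\frac{1+\omega}{1-\omega}\right)^N,\qquad \omega=\frac1{\coth\frac t2-2z}.
\end{equation}
As $\Phi$ depends on $z$ and $t$ only through $\omega$, it satisfies
\begin{equation}\label{E:pde}
\frac{\partial\Phi}{\partial z}=(e^t-2+e^{-t})\,\frac{\partial\Phi}{\partial t}.
\end{equation}

\section{The generating function of set partitions of genus $g$}

The first lemma makes the problem accessible to characters. Expanding powers of a Jucys--Murphy element over set partitions is a device used by Biane \cite{Biane}; see also \cite{GJ}. What matters here is the shift by $N$, which produces exactly the statistic (\ref{E:euler}).

\begin{lemma}\label{L:words}
For all positive integers $n,L,N$, we have
$$
\sum_{k=1}^L(L)_k\,N^{L-k}\,T_{n,k}(N)=L\,\varphi_L\bigl((N+X_L)^{n-1}\bigr).
$$
\end{lemma}

\begin{proof}
A word $(a_1,\dots,a_n)\in[L]^n$ determines the partition $\pi$ whose blocks are the sets of positions of equal letters. A partition with $k$ blocks comes from $(L)_k$ words. The left-hand side is therefore the sum of $N^{r(\pi)+L-k}$ over all words.

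Read positions modulo $n$. Let $\rho_i$ be the transposition $(a_i,a_{i+1})$, understood as the identity when $a_i=a_{i+1}$. Let $e$ be the number of $i\in\mathbb Z/n$ with $a_i=a_{i+1}$, and put $\sigma_i=\rho_i\cdots\rho_1$, with $\sigma_0$ the identity. We claim that
\begin{equation}\label{E:claim}
r(\pi)+L-k=e+\cyc(\sigma_n)-1.
\end{equation}

Consider the permutation $\Theta(i,b)=(i+1,\rho_i(b))$ of $\mathbb Z/n\times[L]$. Its first return map to $\{1\}\times[L]$ is $\sigma_n$, so it has $\cyc(\sigma_n)$ cycles. One of them consists of the points $(i,a_i)$. Outside this cycle, $\Theta$ changes the second coordinate exactly at the points $(i,a_{i+1})$ with $a_{i+1}\ne a_i$, which we call switches. The remaining cycles that contain no switch are thus the $L-k$ sets $\mathbb Z/n\times\{b\}$ with $b$ absent from the word.

From the switch at position $i$, the orbit passes to $(i+1,a_i)$. It keeps this second coordinate until the position just before the next occurrence of the letter $a_i$. The next switch is therefore at position $\tau(i)-1=\zeta^{-1}\tau(i)$. The $e$ positions without a switch are precisely the fixed points of $\zeta^{-1}\tau$. Hence $r(\pi)-e$ cycles of $\Theta$ contain a switch, which proves (\ref{E:claim}).

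By symmetry among the letters, we may restrict to $a_1=L$ and multiply by $L$. Then $\sigma_{i-1}(L)=a_i$, and so
$$
\sigma_i=\sigma_{i-1}\cdot(L,b_i),\qquad b_i=\sigma_{i-1}^{-1}(a_{i+1}).
$$
The map $(a_2,\dots,a_n)\mapsto(b_1,\dots,b_{n-1})$ is a bijection of $[L]^{n-1}$, and $b_i=L$ if and only if $a_i=a_{i+1}$. If $e'$ counts the indices $1\le i\le n-1$ with this property, it follows that
$$
\sum_{a_2,\dots,a_n}N^{e'}\sigma_{n-1}=(N+X_L)^{n-1}.
$$
If $a_n=L$, then $e=e'+1$ and $\sigma_n=\sigma_{n-1}$. Otherwise $e=e'$, and $\rho_n$ splits the cycle of $\sigma_{n-1}$ which contains both $L$ and $a_n$. In either case (\ref{E:claim}) equals $e'+\cyc(\sigma_{n-1})$, and applying $\varphi_L$ completes the proof.
\end{proof}

The next lemma reduces a sum over all Young diagrams to hooks. It is a specialization of the vertex operator formula of Lascoux and Thibon \cite{LT}, and amounts to the moment formula for the Charlier ensemble \cite{Ledoux}. We include a short proof using Macdonald's difference operator \cite[VI.3]{Macdonald}.

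\begin{lemma}\label{L:hooks}
For a positive integer $N$ and $q=e^t$, we have
$$
e^{-Ny}\sum_\lambda\frac{d_\lambda y^{|\lambda|}}{|\lambda|!}\,s_\lambda(1,\dots,1)\sum_{\square\in\lambda}q^{N+c(\square)}
=\frac q{(q-1)^2}\sum_{k\ge1}\frac{y^k}{k!}\,[z^k]\Phi .
$$
\end{lemma}

\begin{proof}
Let $E_i$ be the substitution $x_i\mapsto qx_i$, and set
$$
D=V^{-1}\Bigl(\sum_iE_i\Bigr)V=\sum_iA_iE_i,\qquad A_i=\prod_{j\ne i}\frac{qx_i-x_j}{x_i-x_j}.
$$
By (\ref{E:alt}), $s_\lambda$ is an eigenvector of $D$ with eigenvalue $\sum_iq^{\lambda_i+N-i}$. In particular, $D_0=\sum_iA_i$ is the constant $\sum_iq^{N-i}$. Summing a geometric series along each row of $\lambda$, we obtain
$$
\Bigl(\sum_{\square\in\lambda}q^{N+c(\square)}\Bigr)s_\lambda=\frac q{q-1}(D-D_0)s_\lambda .
$$
By (\ref{E:frob}), the left-hand side of the lemma is thus the value at $x_1=\dots=x_N=1$ of
$$
\frac q{q-1}\,e^{-yp_1}(D-D_0)e^{yp_1}=\frac q{q-1}\sum_{k\ge1}\frac{y^k(q-1)^k}{k!}\sum_iA_ix_i^k .
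$$
Now use the partial fraction expansion
$$
H(w)=\prod_{j=1}^N\frac{q-x_jw}{1-x_jw}=1+(q-1)\sum_i\frac{A_i}{1-x_iw}.
$$
For $k\ge1$ it shows that $(q-1)\sum_iA_ix_i^k=[w^k]H(w)$. This is a polynomial in the $x_j$, namely the sum of hooks $q^{N-1}(q-1)\sum_{b=0}^{k-1}(-q)^{-b}s_{(k-b,1^b)}$. Finally, $H(z(q-1))=\Phi$ when all $x_j=1$.
\end{proof}

\begin{theorem}\label{T:HZ}
For indeterminates $N,z,t$, we have
$$
1+\sum_{n,k\ge1}\frac{k!}{n!}\,T_{n,k}(N)\,z^{k-1}t^n=\left(\frac{e^t-z(e^t-1)}{1-z(e^t-1)}\right)^{N}.
$$
\end{theorem}

\begin{proof}
The coefficients on both sides are polynomials in $N$, so we may take $N$ to be a positive integer. Fix $n$, put $Z_L=\sum_{j=1}^L(N+X_j)^{n-1}$ with $Z_0=0$, and let
$$
U_n(y)=\sum_{L\ge1}\varphi_L(Z_L)\frac{y^L}{L!}
=\sum_\lambda\frac{d_\lambda y^{|\lambda|}}{|\lambda|!}\,s_\lambda(1,\dots,1)\sum_{\square\in\lambda}(N+c(\square))^{n-1}.
$$
The second equality follows from (\ref{E:frob}) and the theorem of Jucys. Since $\varphi_L=N\varphi_{L-1}$ on $S_{L-1}$, the right-hand side of Lemma \ref{L:words} equals $L\bigl(\varphi_L(Z_L)-N\varphi_{L-1}(Z_{L-1})\bigr)$. Multiplying that lemma by $y^L/L!$ and summing over $L$ gives
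$$
e^{Ny}\sum_kT_{n,k}(N)y^k=y\,(U_n'-NU_n),
\quad\text{that is,}\quad
\sum_kT_{n,k}(N)y^k=y\frac d{dy}\bigl(e^{-Ny}U_n\bigr).
$$
Multiply by $t^{n-1}/(n-1)!$ and sum over $n\ge1$. By Lemma \ref{L:hooks} and then (\ref{E:pde}),
$$
\sum_{n\ge1}T_{n,k}(N)\frac{t^{n-1}}{(n-1)!}=\frac q{(q-1)^2}\,\frac k{k!}\,[z^k]\Phi=\frac1{k!}\,[z^{k-1}]\frac{\partial\Phi}{\partial t}.
$$
The theorem follows by integration, because $\Phi=1$ at $t=0$.
\end{proof}

\begin{corollary}\label{C:explicit}
Let ${\rm Nar}(j,k)=\frac1k\binom j{k-1}\binom{j-1}{k-1}$ denote the Narayana numbers. Then
\begin{equation}\label{E:nar}
T_{n,k}(N)=\sum_{j=k}^n\stir nj\,{\rm Nar}(j,k)\,(N)_{j+1-k}.
\end{equation}
In terms of the signed Stirling numbers $s(m,r)=[N^r](N)_m$, we thus have
$$
{\bf s}_g(n,k)=\sum_{j=\max(k,n-2g)}^n\stir nj\,{\rm Nar}(j,k)\,s(j+1-k,\,n+1-k-2g).
$$
\end{corollary}

\begin{proof}
With $v=e^t-1$, we have $\Phi=\bigl(1+\frac v{1-zv}\bigr)^N$, whence
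$$
[z^{k-1}](\Phi-1)=\sum_{m\ge1}\frac{(N)_m}{m!}\binom{m+k-2}{k-1}v^{m+k-1}.
$$
Put $j=m+k-1$ and use $n!\,[t^n]v^j=j!\stir nj$.
\end{proof}

\begin{corollary}\label{C:rec}
For $n,k\ge1$ and $g\ge0$, we have
\begin{equation}\label{E:rec}
\binom{k+1}2\,{\bf s}_g(n,k+1)=\sum_{j=1}^{g+1}\binom n{2j}\,{\bf s}_{g+1-j}(n+1-2j,k).
\end{equation}
If $\delta F(N)=F(N+\frac12)-F(N-\frac12)$, then
\begin{equation}\label{E:op}
T_{n,k}(N)=\frac{(N\delta^2)^{k-1}N^n}{k!\,(k-1)!}.
\end{equation}
\end{corollary}

\begin{proof}
Comparing coefficients of $z^{k-1}t^n$ in (\ref{E:pde}) gives
$$
k(k+1)\,T_{n,k+1}=2\sum_{j\ge1}\binom n{2j}T_{n+1-2j,k},
$$
which is (\ref{E:rec}). Let $\mathcal L_k$ be the linear map $N^n\mapsto T_{n,k}(N)$ on polynomials without constant term. Since $N\delta^2N^n=2\sum_{j\ge1}\binom n{2j}N^{n+1-2j}$, the same relation reads $k(k+1)\mathcal L_{k+1}=\mathcal L_k\circ N\delta^2$. The partition with one block has $r=n$, so $\mathcal L_1$ is the identity, and (\ref{E:op}) follows.
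\end{proof}

For example, (\ref{E:rec}) with $k=1$ gives the known value ${\bf s}_g(n,2)=\binom n{2g+2}$, cf.\ \cite{CZ}.

We now fix the genus. Put $\beta(t)=\frac t2\coth\frac t2$, and recall that $[t^{2j}]\beta$ is nonzero of sign $(-1)^{j-1}$ for $j\ge1$. Substituting $z=w/t$ in (\ref{E:omega}), we get $\Phi=e^{Nt\ell(w,t)}$, where
$$
\ell(w,t)=\sum_{i\ge0}\frac{(t/2)^{2i}}{(2i+1)(\beta(t)-w)^{2i+1}}.
$$
Expand each summand in powers of $\beta-1=t^2/12+\cdots$. For $j\ge1$, the coefficient of $t^{2j}$ in $\ell$ is then a linear combination of the $(1-w)^{-v}$ with $2\le v\le2j+1$, in which $(1-w)^{-2}$ has coefficient $-[t^{2j}]\beta$. Moreover $\ell(0,t)=1$, since $\Phi=e^{Nt}$ at $z=0$. Therefore
\begin{equation}\label{E:ell}
\ell(w,t)=\frac1{1-w}+\sum_{j\ge1}\frac{Q_j(w)}{(1-w)^{2j+1}}\,t^{2j},
\end{equation}
where $Q_j$ is a polynomial of degree $2j-1$ with $Q_j(0)=0$ and leading coefficient $[t^{2j}]\beta$. The first few are
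\begin{gather*}
Q_1=\frac w{12},\qquad Q_2=\frac{2w+8w^2-w^3}{720},\qquad Q_3=\frac{3w+64w^2+90w^3-24w^4+2w^5}{60480},\\
Q_4=\frac{2w+168w^2+1020w^3+640w^4-300w^5+48w^6-3w^7}{3628800}.
\end{gather*}
For $1\le i\le g$, define rational numbers $\alpha_{i,p}$, which also depend on $g$, by
\begin{equation}\label{E:alpha}
\frac1{i!}\sum_{\substack{j_1+\dots+j_i=g\\ j_1,\dots,j_i\ge1}}Q_{j_1}(w)\cdots Q_{j_i}(w)=\sum_{p=i+1}^{2g+1-i}\alpha_{i,p}\,w^{p-1}.
\end{equation}
Every product on the left has degree $2g-i$ and leading coefficient of sign $(-1)^{g-i}$. Hence
\begin{equation}\label{E:signs}
(-1)^{g-i}\alpha_{i,2g+1-i}>0,\qquad\text{and also}\qquad\alpha_{g,g+1}=\frac1{12^g\,g!}.
\end{equation}

\begin{lemma}\label{L:coeff}
For $g,n,k\ge1$, writing $m=2g-1+i$, we have
$$
{\bf s}_g(n,k)=\sum_{i=1}^g\ \sum_{p=i+1}^{2g+1-i}\alpha_{i,p}\;m!\binom nm\binom{n-m}k\binom{n-p}{k-p}.
$$
\end{lemma}

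\begin{proof}
Let $r=n+1-k-2g$, so that $n-m-k=r-i$. Both sides vanish if $r\le0$. Otherwise, the coefficient of $N^r$ in Theorem \ref{T:HZ} gives
$$
{\bf s}_g(n,k)=\frac{n!}{k!\,r!}\,[w^{k-1}t^{2g}]\,\ell(w,t)^r .
$$
By (\ref{E:ell}), (\ref{E:alpha}) and the binomial theorem,
$$
[t^{2g}]\ell^r=(1-w)^{-r-2g}\sum_{i,p}(r)_i\,\alpha_{i,p}\,w^{p-1}.
$$
It remains to observe that $[w^{k-p}](1-w)^{-r-2g}=\binom{n-p}{k-p}$ and $\frac{n!\,(r)_i}{k!\,r!}=m!\binom nm\binom{n-m}k$.
\end{proof}

For $g=1$ there is a single term, which is (\ref{E:yip}). To sum over $n$ and $k$, put
$$
a=xy,\qquad b=x,\qquad h=1+a-b,\qquad \kappa_p=\frac{(2p)!}{p!}=\frac{4^p\,\Gamma(p+\frac12)}{\sqrt\pi},
$$
and
$$
\Delta=(1+x-xy)^2-4x=(1-a-b)^2-4ab=h^2-4a .
$$
The case $m=p$ of the following lemma is a form of the classical generating function of the Gegenbauer polynomials.

\begin{lemma}\label{L:sum}
For integers $0\le p\le m$ and $d=m-p$, we have
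$$
\sum_{n,k}m!\binom nm\binom{n-m}k\binom{n-p}{k-p}a^kb^{n-k}
=a^pb^m\sum_{0\le j\le d/2}\frac{(-1)^j\,d!\,\kappa_{m-j}}{2^d\,j!\,(d-2j)!}\,\frac{h^{d-2j}}{\Delta^{m-j+\frac12}}.
$$
\end{lemma}

\begin{proof}
The binomial series gives
$$
\kappa_p\Delta^{-p-\frac12}=\sum_{j\ge0}\frac{\kappa_{p+j}}{j!}\,\frac{(ab)^j}{(1-a-b)^{2p+2j+1}}.
$$
By Vandermonde's convolution, the coefficient of $a^ub^v$ in this series is
$$
\sum_j\frac{(u+v+2p)!}{j!\,(p+j)!\,(u-j)!\,(v-j)!}=\frac{(u+v+2p)!\,(u+v+p)!}{u!\,v!\,(u+p)!\,(v+p)!}.
$$
With $k=u+p$ and $n=u+v+2p$, this equals $\frac{n!}{k!\,(n-k-p)!}\binom{n-p}{k-p}$. Differentiating $d$ times in $b$ replaces $(n-k-p)!$ by $(n-k-m)!$. The left-hand side of the lemma is therefore
$$
a^pb^m\,\frac{\partial^d}{\partial b^d}\,\kappa_p\Delta^{-p-\frac12}.
$$
For fixed $a$ we have $\partial/\partial b=-\partial/\partial h$. Now apply
$$
\frac{\partial^d}{\partial h^d}F(h^2)=\sum_{0\le j\le d/2}\frac{d!\,(2h)^{d-2j}}{j!\,(d-2j)!}\,F^{(d-j)}(h^2)
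$$
to $F(s)=\kappa_p(s-4a)^{-p-1/2}$, whose $i$th derivative is $(-4)^{-i}\kappa_{p+i}(s-4a)^{-p-i-1/2}$.
\end{proof}

\begin{theorem}\label{T:GF}
For every $g\ge1$, we have
$$
{\bf S}_g(x,y)=\frac{x^{2g+2}y^2R_g(x,y)}{\Delta^{3g-\frac12}},\qquad
{\bf B}_g(x)=\frac{x^{2g+2}P_g(x)}{(1-4x)^{3g-\frac12}},
$$
where $P_g(x)=R_g(x,1)$ and, with $m=2g-1+i$ and $d=m-p$,
\begin{equation}\label{E:R}
R_g=\sum_{i=1}^g\ \sum_{p=i+1}^{2g+1-i}\ \sum_{0\le j\le d/2}
\frac{(-1)^j\,d!\,\kappa_{m-j}\,\alpha_{i,p}}{2^d\,j!\,(d-2j)!}\;a^{p-2}\,b^{i-1}\,h^{d-2j}\,\Delta^{g-i+j}.
\end{equation}
The polynomial $R_g$ has integral coefficients and degree exactly $4g-4$ in $x$. The polynomial $P_g$ has degree exactly $3g-3$, positive leading coefficient, $P_g(0)=1$ and $P_g(\frac14)>0$. Moreover,
$$
{\bf b}_g(n)\sim\frac{n^{3g-\frac32}\,4^n}{192^g\,g!\,\sqrt\pi}\qquad(n\to\infty).
$$
\end{theorem}

\begin{proof}
In Lemma \ref{L:coeff} we have $2\le p\le2g\le m$. So Lemma \ref{L:sum} applies to every term. Multiplying the result by $\Delta^{3g-1/2}$ and dividing by $a^2b^{2g}=x^{2g+2}y^2$ gives (\ref{E:R}). All exponents there are nonnegative, so $R_g$ is a polynomial in $a$ and $b$. Its coefficients are integers because those of ${\bf S}_g$ and of
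$$
\sqrt\Delta=(1-a-b)\sqrt{1-4ab/(1-a-b)^2}
$$
are integers.

The degree of $R_g$ in $x$ is its total degree in $a$ and $b$. Each term of (\ref{E:R}) has total degree at most
$$
(p-2)+(i-1)+(d-2j)+2(g-i+j)=4g-4 .
$$
On the other hand, ${\bf s}_g(n,2)=\binom n{2g+2}$ gives $[a^2]{\bf S}_g=b^{2g}(1-b)^{-2g-3}$. Since $\Delta=(1-b)^2$ at $a=0$, it follows that $R_g=(1-b)^{4g-4}$ at $a=0$. Thus the degree is exactly $4g-4$, and $P_g(0)=1$.

Now set $y=1$, so that $a=b=x$, $h=1$ and $\Delta=1-4x$. The term $(i,p,j)$ of (\ref{E:R}) is a constant multiple of
$$
x^{p+i-3}(1-4x)^{g-i+j},
$$
which has degree $g-3+p+j$. We have $p+j\le(p+m)/2\le2g$, and $p+j=2g$ holds exactly when $p=2g+1-i$ and $j=i-1$. Hence $\deg P_g\le3g-3$, and each $i$ contributes one term to the coefficient of $x^{3g-3}$. That term is a positive multiple of
$$
(-1)^{i-1}\,\alpha_{i,2g+1-i}\,(-4)^{g-1},
$$
which is positive by (\ref{E:signs}). This proves the assertions on the degree and leading coefficient.

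At $x=\frac14$ only the term $i=g$, $p=g+1$, $j=0$ survives. It has $m=3g-1$ and $d=2g-2$, so
$$
4^{-2g-2}P_g(\tfrac14)=\frac{4^{-4g}\,\kappa_{3g-1}}{4^{g-1}\,12^g\,g!}=\frac{\Gamma(3g-\frac12)}{192^g\,g!\,\sqrt\pi}.
$$
The asymptotic formula follows by expanding $x^{2g+2}P_g(x)$ in powers of $1-4x$ and using $[x^n](1-4x)^{-s}\sim n^{s-1}4^n/\Gamma(s)$.
\end{proof}

The corresponding forms conjectured in \cite{CZ} for partitions without singletons follow by a substitution.

\begin{corollary}
For $g\ge1$, the generating function of the genus $g$ partitions without singletons is
$$
\widehat{\bf S}_g(x,y)=\frac{x^{2g+2}y^2\widehat R_g(x,y)}{\bigl((1-x)^2-4x^2y\bigr)^{3g-\frac12}},\qquad
\widehat R_g(x,y)=(1+xy)^{4g-4}R_g\Bigl(\frac x{1+xy},y\Bigr).
$$
Here $\widehat R_g$ is an integral polynomial of degree at most $4g-4$ in $x$, and $\widehat R_g(x,1)$ is divisible by $(1+x)^{g-1}$.
\end{corollary}

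\begin{proof}
Inserting any number of singletons in each of the $n+1$ gaps of a partition of $[n]$ gives ${\bf S}_g(x,y)=\frac1{1-xy}\widehat{\bf S}_g\bigl(\frac x{1-xy},y\bigr)$. Equivalently, $\widehat{\bf S}_g(x,y)=\frac1{1+xy}{\bf S}_g\bigl(\frac x{1+xy},y\bigr)$. This substitution turns $\Delta$ into $((1-x)^2-4x^2y)/(1+xy)^2$. The claims now follow from the degrees found in Theorem \ref{T:GF}.
\end{proof}

\section{The genus of a random set partition}

We turn to fixed $n$ and $k$ and let the genus vary. The proof of the next theorem rests on a classical property of central differences, which Stanley \cite{Stanley} used in a similar way for products of permutations.

\begin{theorem}\label{T:zeros}
For $1\le k\le n$, all zeros of $T_{n,k}(N)$ lie on the imaginary axis, and all zeros of $\sum_g{\bf s}_g(n,k)u^g$ are real and negative. In particular, ${\bf s}_g(n,k)$ is log-concave and unimodal in $g$.
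\end{theorem}

\begin{proof}
Let $F$ be a nonconstant polynomial with all zeros on the imaginary axis. Comparing linear factors shows that $|F(N+\frac12)|>|F(N-\frac12)|$ if $\operatorname{Re}N>0$, and that the reverse inequality holds if $\operatorname{Re}N<0$. So all zeros of $\delta F$ lie on the imaginary axis too. Multiplication by $N$ also preserves this property. As $T_{n,k}\ne0$, the first claim follows from (\ref{E:op}).

The second claim follows on putting $u=N^{-2}$, since ${\bf s}_0(n,k)>0$. Log-concavity is then a consequence of Newton's inequalities.
\end{proof}

\begin{theorem}\label{T:normal}
Let $2\le k\le n$, and let $\mu$ and $\sigma^2$ be the mean and variance of the genus $\mathsf g$ of a uniformly random partition of $[n]$ with $k$ blocks. There are absolute constants $c,C>0$ such that
$$
\sigma^2\ge c\log(n-k+1)-C
$$
and, whenever $\sigma>0$,
$$
\sup_g\left|\sigma\,\mathbb P(\mathsf g=g)-\frac1{\sqrt{2\pi}}\,e^{-(g-\mu)^2/2\sigma^2}\right|\le\frac C\sigma .
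$$
In particular, $(\mathsf g-\mu)/\sigma$ converges in law to a standard normal variable as $n-k\to\infty$.
\end{theorem}

Neither hypothesis can be dropped, since $\mathsf g=0$ for $k=1$ and $\mathsf g\le(n-k)/2$ always.

\begin{proof}
By Theorem \ref{T:zeros}, the probability generating function of $\mathsf g$ is $\prod_\rho\frac{1+\rho^2u}{1+\rho^2}$, where $\rho$ runs over the positive numbers with $T_{n,k}(\mathrm i\rho)=0$, counted with multiplicity. Thus $\mathsf g$ is distributed as a sum of independent Bernoulli variables, and
\begin{equation}\label{E:var}
\sigma^2=\sum_\rho\frac{\rho^2}{(1+\rho^2)^2}.
\end{equation}
The stated local estimate holds for every such sum with an absolute constant; see \cite{Pitman}. It remains to bound the variance, which we do by finding many $\rho$ in $[1,2]$.

By (\ref{E:op}), $T_{n,k}$ is a positive multiple of $N\,\delta G$, where $G=\delta(N\delta^2)^{k-2}N^n$. The polynomial $G$ has nonnegative coefficients and degree $d=n-k+1$. By the preceding proof, its zeros are $\mathrm i\eta_1,\dots,\mathrm i\eta_d$ with all $\eta_j$ real. Put
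$$
M=\sum_j\frac1{1+\eta_j^2},\qquad \theta(s)=\sum_j\arctan\bigl(2(s-\eta_j)\bigr).
$$
For real $s$ we have $G(\mathrm is+\frac12)/G(\mathrm is-\frac12)=(-1)^de^{2\mathrm i\theta(s)}$. So $\delta G(\mathrm is)=0$ whenever $\theta(s)\in\frac{d\pi}2+\pi\mathbb Z$. For $1\le s\le2$ we have $(s-\eta_j)^2\le5(1+\eta_j^2)$, and hence $\theta'(s)\ge2M/21$. The interval $[1,2]$ therefore contains at least $\frac{2M}{21\pi}-1$ of the numbers $\rho$, and (\ref{E:var}) gives
\begin{equation}\label{E:varM}
\sigma^2\ge\frac4{25}\Bigl(\frac{2M}{21\pi}-1\Bigr).
\end{equation}

To bound $M$ from below, we estimate $T_{n,k}(2)/T_{n,k}(1)$ in two ways. For $s>0$, the value $G(s)$ is a constant times $\prod_j(s^2+\eta_j^2)^{1/2}$. It follows that
$$
\frac{G(\frac52)}{G(\frac12)}=\prod_j\Bigl(1+\frac6{\frac14+\eta_j^2}\Bigr)^{1/2}\le e^{12M},
\qquad \frac{G'(\frac52)}{G(\frac52)}\le5\,\frac{G'(\frac12)}{G(\frac12)}.
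$$
Since $G'$ is positive and nondecreasing on the positive axis,
$$
\frac{T_{n,k}(2)}{T_{n,k}(1)}=\frac{2\,\delta G(2)}{\delta G(1)}\le\frac{2\,G'(\frac52)}{G'(\frac12)}\le10\,e^{12M}.
$$
On the other hand, (\ref{E:nar}) gives $T_{n,k}(1)=\stir nk$ and
\begin{equation}\label{E:two}
T_{n,k}(2)=2\stir nk+2\binom{k+1}2\stir n{k+1}.
\end{equation}
The product $\binom{k+1}2\stir n{k+1}$ counts the partitions with $k$ blocks together with a splitting of one block in two. A block $B$ can be split in at least $|B|-1$ ways, so this product is at least $(n-k)\stir nk$. Hence $2(n-k+1)\le10\,e^{12M}$, and (\ref{E:varM}) completes the proof.
\end{proof}

\begin{corollary}
Let $\mathsf g_n$ be the genus and $K_n$ the number of blocks of a uniformly random partition of $[n]$. Then
$$
\frac{2\log n}{\sqrt n}\Bigl(\mathsf g_n-\frac{n-\mathbb EK_n}2\Bigr)
$$
converges in law to a standard normal variable.
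\end{corollary}

\begin{proof}
Summing (\ref{E:two}) over $k$ gives $\mathbb E\,2^{r}=2+\mathbb E\,K_n(K_n-1)\le n^2+2$. By Jensen's inequality, $\mathbb E\,r=O(\log n)$. By Harper's theorem \cite{Harper}, $K_n$ is asymptotically normal with variance asymptotic to $n/(\log n)^2$. The claim follows from $2\mathsf g_n=n+1-K_n-r$.
\end{proof}

\end{document}
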